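\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Ma}{\mathrm M}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Transonic Similarity with Large Data]{Transonic Similarity for Steady Supersonic Euler Flows over Lipschitz Profiles with Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Transonic similarity, steady Euler equations, large data, optimal convergence rate, $p$-system, Bakhvalov condition, $L^1$ stability}
\subjclass[2020]{35L65, 35B30, 35Q31, 76H05, 76J20}

\begin{abstract}
We prove von K\'arm\'an's transonic similarity law for two-dimensional steady supersonic flows of the full Euler equations past a Lipschitz profile of thickness $\tau$. The scaled slope of the profile may have any finite total variation, provided that it stays below the Prandtl--Meyer angle of the incoming flow. For small $\tau$, a global entropy solution exists and converges in $L^1$ to the solution of the transonic small-disturbance equations at the optimal rate $\tau^{2/3}$. The $\tau^{5/3}$ law for the wave drag follows. The main step is an $L^1$-Lipschitz estimate, uniform in time and valid for large $BV$ data, for every $p$-system satisfying Bakhvalov's condition.
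\end{abstract}
\maketitle

\section{Introduction and Main Theorems}

This paper justifies the transonic similarity law, with its optimal convergence rate, for steady supersonic Euler flows past a thin profile with \emph{large data}. Linear thin-airfoil theory fails when the Mach number $\Ma_\infty$ of the incoming flow is close to one. In 1947, von K\'arm\'an \cite{Karman} found by a formal expansion that the flows past profiles of a given shape and thickness $\tau$ then agree after scaling whenever
\begin{equation}\label{K}
K=\frac{\Ma_\infty^2-1}{((\gamma+1)\tau)^{2/3}}
\end{equation}
has the same value; see also \cite{CC,LR}. The limit problem is nonlinear, and its shocks have strength of order one. The law is therefore a statement about large solutions, although the profile is thin.

A steady flow of a polytropic gas with exponent $\gamma>1$, density $\rho$, pressure $P$, and velocity $(\bar u,\bar v)$ satisfies
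\begin{equation}\label{Euler}
\begin{cases}
\partial_x(\rho\bar u)+\partial_{\bar y}(\rho\bar v)=0,\\
\partial_x(\rho\bar u^2+P)+\partial_{\bar y}(\rho\bar u\bar v)=0,\\
\partial_x(\rho\bar u\bar v)+\partial_{\bar y}(\rho\bar v^2+P)=0,\\
\partial_x(\rho\bar uB)+\partial_{\bar y}(\rho\bar vB)=0,
\end{cases}
\qquad B=\frac{\bar u^2+\bar v^2}{2}+\frac{\gamma P}{(\gamma-1)\rho}.
\end{equation}
The fluid occupies $\{x>0,\ \bar y>\tau g(x)\}$, where $g$ is Lipschitz and $g(0)=0$. With $b=g'$, we impose
\begin{equation}\label{EBC}
(\rho,P,\bar u,\bar v)=(\rho_\infty,P_\infty,\bar u_\infty,0)\ \text{ on }x=0,
\qquad \bar v=\tau b\,\bar u\ \text{ on }\bar y=\tau g(x).
\end{equation}
An \emph{entropy solution} is a bounded $BV_{\rm loc}$ weak solution, with $\rho$ and $P$ bounded away from zero, whose traces satisfy \eqref{EBC} and for which $\operatorname{div}\big(\rho\ln(P\rho^{-\gamma})(\bar u,\bar v)\big)\ge0$.

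Fix $K>0$. Our solutions have constant $B$, so that they are described by the functions $(u,v,S)(x,y)$ defined by
\begin{equation}\label{scale}
\begin{gathered}
\e=((\gamma+1)\tau)^{2/3},\qquad y=\sqrt\e\,(\bar y-\tau g(x)),\qquad \arctan(\bar v/\bar u)=\tau v,\\
P=P_\infty\Big(1-\frac{\gamma\e(u-K)}{\gamma+1}\Big),\qquad
P\rho^{-\gamma}=P_\infty\rho_\infty^{-\gamma}e^{\e^2S}.
\end{gathered}
\end{equation}
As $\tau\to0$, one formally obtains the transonic small-disturbance problem
\begin{equation}\label{TSD}
\begin{cases}
\partial_x(u^2/2)-\partial_yv=0,\quad \partial_xv-\partial_yu=0&\text{for }x,y>0,\\
(u,v)(0,y)=(K,0),\quad v(x,0)=b(x).
\end{cases}
\end{equation}
The limit flow is supersonic where $u>0$. The number $\frac23K^{3/2}$ is the scaled Prandtl--Meyer angle, that is, the deflection which compresses the incoming flow isentropically to sonic speed. Below, $(u,v)$ denotes the solution of \eqref{TSD} given by Theorem \ref{T3}.

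\begin{theorem}[Main Theorem]\label{T1}
Let $\gamma>1$ and $K>0$, and assume that
\begin{equation}\label{hyp}
b\in BV(0,\infty),\qquad \sup b<\tfrac23K^{3/2}.
\end{equation}
Then there are $\tau_0,C>0$ such that, for $0<\tau\le\tau_0$, problem \eqref{K}--\eqref{EBC} has a global supersonic entropy solution whose scaled variables $(u^\tau,v^\tau,S^\tau)$ satisfy, for all $x>0$,
\begin{gather}
C^{-1}\le u^\tau\le C,\qquad |S^\tau|\le C\e,\qquad \TV(u^\tau,v^\tau,S^\tau)(x,\cdot)\le C,\label{bounds}\\
\|(u^\tau-u,\,v^\tau-v)(x,\cdot)\|_{L^1(0,\infty)}\le Cx\,\tau^{2/3}.\label{rate}
\end{gather}
The rate is optimal: if $b$ is a positive constant, then $\|(v^\tau-v)(x,\cdot)\|_{L^1}\ge C^{-1}x\,\tau^{2/3}$.
\end{theorem}

No smallness is imposed on $\TV b$ or on the expansions. The strict bound in \eqref{hyp} cannot be relaxed if the limit flow is to be uniformly supersonic. Indeed, for $b=\frac23K^{3/2}(1-(1-x)^3)$ on $[0,1]$, problem \eqref{TSD} is solved for $x<1$ by a continuous simple wave with $u(x,0)=K(1-x)^2$.

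The law is usually quoted for the forces on the profile.

\begin{theorem}\label{T2}
Under the assumptions of Theorem {\rm\ref{T1}},
\begin{equation}\label{lift}
\Big|\int_0^X(u^\tau-u)(x,0+)\,dx\Big|\le CX\tau^{2/3}\qquad\text{for all }X>0.
\end{equation}
If $g\ge0$ and $g=0$ on $[1,\infty)$, the drag coefficient of the airfoil $|\bar y|\le\tau g(x)$ is
\begin{equation}\label{drag}
C_D:=\frac{2\tau\int_0^1(P-P_\infty)b\,dx}{\frac12\rho_\infty\bar u_\infty^2}
=\frac{4\tau^{5/3}}{(\gamma+1)^{1/3}}\int_0^1\big(K-u(x,0+)\big)b\,dx+O(\tau^{7/3}).
\end{equation}
\end{theorem}

Both results rest on a stability theorem. With $t=x$, $w=u^2/2$, and $p(w)=-\sqrt{2w}$, problem \eqref{TSD} is a case of the piston problem
\begin{equation}\label{ps}
\partial_tw-\partial_yv=0,\quad \partial_tv+\partial_yp(w)=0,\qquad (w,v)(0,\cdot)=U_0,\quad v(\cdot,0)=b.
\end{equation}
We consider any smooth $p$ on $(0,\infty)$ such that
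\begin{equation}\label{Bak}
p'<0<p'',\qquad 1/c\ \text{ is concave, where }c=\sqrt{-p'}.
\end{equation}
The concavity is Bakhvalov's condition $3(p'')^2\le2p'p'''$ \cite{Bak}. It holds for \eqref{TSD}, where $1/c=(2w)^{1/4}$. Let $z$ be a primitive of $c$, and set $r=v+z(w)$ and $s=v-z(w)$. For \eqref{TSD} we take $z=\frac23u^{3/2}$. Fix a state $U_\infty$ and numbers $M_0,r_*,s_*$ with $r_*-s_*>2z(0+)$. We call $(U_0,b)$ \emph{admissible} if $U_0-U_\infty\in L^1$ and
\begin{equation}\label{adm}
r(U_0)\ge r_*,\quad s(U_0)\le s_*,\quad 2b\le r_*+s_*,\quad \TV U_0+\TV b+\|b\|_\infty\le M_0.
\end{equation}
Under \eqref{hyp}, the data of \eqref{TSD} are admissible with $r_*=\frac23K^{3/2}$ and $s_*=2\max\{0,\sup b\}-r_*$.

\begin{theorem}\label{T3}
Assume \eqref{Bak}. For all admissible data, the front-tracking approximations of {\rm\S3} converge to a single limit $U=(w,v)$, which is a global entropy solution of \eqref{ps} with uniformly bounded variation. There is $L$, depending only on $p,U_\infty,M_0,r_*,s_*$, such that any two of these solutions satisfy
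\begin{equation}\label{Lip}
\|U(t)-\tilde U(t)\|_{L^1}\le L\Big(\|U_0-\tilde U_0\|_{L^1}+\int_0^t|b-\tilde b|\Big)\qquad\text{for all }t>0.
\end{equation}
The same holds for the Cauchy problem on $\R$, with $b$ omitted.
\end{theorem}

The proof has three parts. First, Bakhvalov's condition makes the total strength of the shocks nonincreasing. We add quadratic terms to obtain a functional which decreases strictly at every interaction, and which therefore still decreases for the Euler equations. Perturbation arguments of this kind are due to Nishida and Smoller \cite{NS} and Temple \cite{Temple}.

Second, we compare two large solutions through the averaged linear system of Hu and LeFloch \cite{HL,LeF}, with an exponential form of the weights of Bressan, Liu, and Yang \cite{BLY}. For large data, such weights work when the two solutions have nearly the same distribution of waves. The new point is that $L^1$-closeness forces this matching on every time interval with little interaction, even near strong shocks, centered rarefactions, and focusing compressions. A bounded number of such intervals covers all time. Here we use Liu's wave tracing \cite{Liu} and the spreading argument of Glimm and Lax \cite{GL}.

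Third, we compare the Riemann solvers of the two systems and apply Bressan's error formula \cite{Bressan}. This method was used for perturbed fluxes in \cite{BiC,CCZ}, and in the presence of a wall in \cite{KXZ2,CKXZ2}.

We now describe the closest earlier work. For Tsien's hypersonic similarity law, convergence and optimal rates were proved for potential flow past a straight wedge with large data and $\gamma$ near one \cite{KXZ1,CKXZ2}, and for potential and Euler flows past Lipschitz wedges with small data \cite{KXZ2,CKXZ1}. Global supersonic flows past Lipschitz wedges were constructed in \cite{Zhang,CZZ} when the variation of the slope is below a small threshold depending on the background flow. We know of no earlier justification of the transonic law for entropy solutions past general profiles.

For the $p$-system with large data, existence is due to Nishida \cite{Nishida} and Bakhvalov \cite{Bak}; see \cite{BCZZ} for an obstruction when \eqref{Bak} fails. Lipschitz dependence was proved for the isothermal law by Colombo and Risebro \cite{CR}, whose theorem underlies the recent weak--$BV$ results \cite{Cheng,CFK}. It is also known for small $BV$ perturbations of stable large Riemann data \cite{BC,Lewicka}. Theorem \ref{T3} extends the isothermal estimate to the whole class \eqref{Bak}. We do not claim uniqueness among all entropy solutions. Theorems \ref{T1} and \ref{T2} hold for every limit of the scheme in \S3.

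In \S2, we study the Riemann solvers. In \S3, we construct approximate solutions of both systems and prove uniform bounds. Theorems \ref{T3}, \ref{T1}, and \ref{T2} are proved in \S4, \S5, and \S6, respectively.

\section{Riemann Solvers for Systems \eqref{ps} and \eqref{Euler}}

We call $t=x$ the time. Left and right refer to the $y$-axis, and $[f]$ is the right value minus the left value. The $1$-waves move left and the $2$-waves move right. The state into which a wave moves is \emph{ahead} of it, and the other is \emph{behind} it. Constants are uniform on compact sets of states.

\subsection{Wave curves for system \eqref{ps}}
Let
\[
\bar c(w,\tilde w)=\Big(-\frac{p(w)-p(\tilde w)}{w-\tilde w}\Big)^{1/2},\qquad \bar c(w,w)=c(w).
\]
This function is smooth, and both of its partial derivatives are negative. A wave of either family with $w_0$ ahead and $w$ behind satisfies $[v]=F(w_0,w)$, where
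\[
F(w_0,w)=\begin{cases}z(w)-z(w_0)&\text{if }w\ge w_0\ \text{(rarefaction)},\\
-\bar c(w_0,w)(w_0-w)&\text{if }w<w_0\ \text{(shock)}.\end{cases}
\]
Define its signed strength $\sigma=z(w)-z(w_0)+F$ and the number $D=z(w)-z(w_0)-F$. Then
\begin{equation}\label{jumps}
([r],[s])=(\sigma,-D)\ \text{ for a $1$-wave},\qquad ([r],[s])=(-D,\sigma)\ \text{ for a $2$-wave}.
\end{equation}
We have $|F|\le|\sigma|\le2|F|$. For rarefactions $D=0$, and for shocks $0\le D\le C|\sigma|^3$. A \emph{total strength} always means a sum of absolute values.

\begin{lemma}\label{LD}
For shocks, $D$ is increasing in $w_0$ and decreasing in $w$. As a function of $(w_0,|\sigma|)$, it is nonincreasing in $w_0$, and $0\le\partial D/\partial|\sigma|\le\theta_0$ for some $\theta_0<1$.
\end{lemma}

\begin{proof}
Write $z_0=z(w_0)$ and $c_0=c(w_0)$. Differentiation gives $dD=A_0\,dz_0-A_1\,dz$, where
\[
A_0=\cosh\ln(\bar c/c_0)-1,\qquad A_1=\cosh\ln(c(w)/\bar c)-1.
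\]
On $[w,w_0]$, the function $1/c$ lies above its affine interpolant. Averaging $c^2$, we get $c_0^2\le\bar c^2\le c_0c(w)$, and hence $0\le A_0\le A_1$. Since $|\sigma|=2(z_0-z)+D$,
\[
dD=\frac{2(A_0-A_1)}{2+A_1}\,dz_0+\frac{A_1}{2+A_1}\,d|\sigma|.\qedhere
\]
\end{proof}

The same computation shows that $\partial_wF>0>\partial_{w_0}F$. The middle state of the Riemann problem $(U_l,U_r)$, and the wall state of the boundary problem $(b,U_r)$, are given respectively by
\begin{equation}\label{RP}
F(w_l,w_m)+F(w_r,w_m)=v_r-v_l,\qquad F(w_r,w_m)=v_r-b.
\end{equation}
Fix $\eta_0>0$ with $r_*-s_*-4\eta_0>2z(0+)$, and let
\[
\mathcal R_\eta=\{r\ge r_*-\eta,\ s\le s_*+\eta\}\qquad\text{for }0\le\eta\le2\eta_0.
\]
On these sets $w$ is bounded away from zero. We have $F\le z(w)-z(w_0)$, and $z(\infty)=\infty$ by \eqref{Bak}. Hence both equations in \eqref{RP} are uniquely solvable for data in $\mathcal R_\eta$ and $2b\le r_*+s_*$. The solutions stay in $\mathcal R_\eta$, since \eqref{jumps} gives $r_m\ge r_r$ and $s_m\le s_l$, while $s_m=2b-r_m$ at the wall.

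\begin{lemma}\label{Lint}
Consider the interaction of two waves.
\begin{enumerate}
\item[(i)] Waves of different families keep their types. If one of them is a rarefaction, no rarefaction grows and no shock changes its strength. If both are shocks, the changes of their strengths are bounded by $C$ times the decrease of the total shock strength.
\item[(ii)] Two shocks $\sigma_a,\sigma_b$ of one family produce a shock $\sigma_a+\sigma_b$ and a reflected rarefaction.
\item[(iii)] If a shock $-\alpha$ meets a rarefaction $\varrho$ of its own family, the total shock strength decreases by at least $(1-\theta_0)\min\{\alpha,\varrho\}$. The outgoing wave of that family has signed strength at most $\varrho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_l,w_0,w_r$ be the three incoming values, and mark outgoing waves by primes. The value $w_m$ is the zero of the increasing function $H(w)=F(w_l,w)+F(w_r,w)-F_a-F_b$.

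(i) The number $H(w_l)=F(w_r,w_l)-F(w_0,w_l)-F(w_0,w_r)$ has the sign of $w_0-w_r$. Thus the $1$-wave keeps its type, and by symmetry so does the $2$-wave. By \eqref{jumps},
\[
\sigma_a'-\sigma_a=D_b'-D_b,\qquad \sigma_b'-\sigma_b=D_a'-D_a.
\]
If wave $b$ is a rarefaction, then $\sigma_a'=\sigma_a$ and the value of $w$ ahead of wave $a$ increases. Lemma \ref{LD} gives $\sigma_b'\le\sigma_b$. If both are shocks, the values ahead of both decrease. The increments $X,Y$ of $|\sigma_a|,|\sigma_b|$ then satisfy $X\le-\theta_bY$ and $Y\le-\theta_aX$ for some $\theta_a,\theta_b\in[0,\theta_0]$. It follows that $X+Y\le-\frac12(1-\theta_0)(|X|+|Y|)$.

In (ii) and (iii), we may assume that the incoming waves belong to the first family. The transmitted wave $\sigma'$ and the reflected wave $\sigma_c$ satisfy
\[
\sigma'=\sigma_a+\sigma_b+D_c,\qquad \sigma_c=D'-D_a-D_b.
\]

(ii) The Cauchy--Schwarz inequality gives $|F(w_l,w_r)|\ge|F_a|+|F_b|$. Hence $H(w_r)\le0$, so that $\sigma_c\ge0$ and $D_c=0$.

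(iii) Let $D_s$ belong to the incoming shock. If $w_r<w_l$, then $[w_r,w_l]$ lies in the $w$-interval of that shock. Thus $H(w_r)=D_s-D(w_l,w_r)\ge0$ in all cases, and $|\sigma_c|=D_s-D'$. Put $\alpha'=\max\{-\sigma',0\}\le(\alpha-\varrho)_+$. The value $w_l$ is at most the value ahead of the incoming shock, so Lemma \ref{LD} gives $|\sigma_c|\le\theta_0(\alpha-\alpha')$. The first claim follows. The second follows from $D_c\le|\sigma_c|\le\alpha$.
\end{proof}

\subsection{Wave curves for system \eqref{Euler}}
Whenever $\e>0$, we take $p(w)=-\sqrt{2w}$ and use the variables $(w,v,S)$ with $|S|\le1$. Besides the two acoustic families, there are contact discontinuities. They follow the streamlines and have $[w]=[v]=0$. Their strength is $\chi=[S]$.

\begin{lemma}\label{LE}
For small $\e$, an acoustic wave with $(w_0,v_0,S_0)$ ahead and $(w,v,S)$ behind is described by
\begin{equation}\label{Ewave}
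[v]=F^\e(w_0,w,S_0),\qquad S=S_0+\e H^\e(w_0,w).
\end{equation}
Here $F^\e$ and $H^\e$ are $C^{2,1}$ in all variables, including $\e\ge0$. They vanish for $w=w_0$, and $F^0=F$. The shock and characteristic speeds $dy/dt$ differ from those of \eqref{ps} by $O(\e)$.
\end{lemma}

\begin{proof}
Since $B$ is constant,
\[
2+(\gamma-1)\Ma^2=\big(2+(\gamma-1)\Ma_\infty^2\big)(P/P_\infty)^{-(\gamma-1)/\gamma}e^{-\e^2S/\gamma}.
\]
Hence $(\Ma^2-1)/\e$ is smooth in $(u,S,\e)$ and equals $u$ at $\e=0$. We use the classical wave relations \cite{CF,LR}. Across a rarefaction, $S$ is constant and $\tau|dv|=\sqrt{\Ma^2-1}\,|dP|/(\gamma\Ma^2P)$. Since $\tau=\e^{3/2}/(\gamma+1)$, the ratio $|dv/du|$ is smooth and equals $\sqrt u$ at $\e=0$.

A shock with pressure ratio $\xi=P/P_0$, making an angle $\beta$ with the flow ahead of it, satisfies
\[
\cot^2\beta=\frac{2\gamma\Ma_0^2}{(\gamma+1)\xi+\gamma-1}-1,\qquad
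\tan(\tau|[v]|)=\frac{(\xi-1)\cot\beta}{\gamma\Ma_0^2-\xi+1}.
\]
Thus $\e^{-1}\cot^2\beta$ and $|[v]|$ are smooth. At $\e=0$, they equal $\frac12(u_0+u)=\bar c^{\,-2}$ and $|F|$. The jump of $\ln(P\rho^{-\gamma})$ is a smooth function of $\xi$ of order $(\xi-1)^3$, and $\xi-1=O(\e|u-u_0|)$. This gives \eqref{Ewave}. The two branches have contact of second order at $w=w_0$, which gives the regularity. Finally, $dy/dt=\sqrt\e\,(\tan(\tau v_0\pm\beta)-\tau b)$, with $\beta$ the Mach angle for characteristics. This gives the speeds.
\end{proof}

The Riemann problems for \eqref{Euler} are solved by \eqref{RP} with $F^\e$ in place of $F$. The remaining jump of $S$ is carried by a contact. By the implicit function theorem, this is possible for bounded data in $\mathcal R_{2\eta_0}$ and small $\e$.

\subsection{Comparison of the two Riemann solvers}
We define the strength $\sigma$ of an Euler wave by the same function of $(w_0,w)$ as in \S2.1. We also allow acoustic jumps that satisfy the second relation in \eqref{Ewave} but have a \emph{defect} $d=[v]-F^\e$, with $|d|\le C\e|\sigma|$.

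\begin{lemma}\label{Lcomp}
Let two acoustic jumps $\sigma_a,\sigma_b$ with states in $\mathcal R_{\eta_0}$ interact, producing $\sigma_1^\e,\chi,\sigma_2^\e$. Let $\sigma_1^0,\sigma_2^0$ be produced by the waves of \eqref{ps} with the same values of $w$. Then $\sigma_i^0$ differs from the sum of the incoming signed strengths of family $i$ by at most $C|\sigma_a\sigma_b|$, and
\[
|\sigma_1^\e-\sigma_1^0|+|\sigma_2^\e-\sigma_2^0|+|\chi|\le C\big(\e|\sigma_a\sigma_b|+|d_a|+|d_b|\big).
\]
\end{lemma}

\begin{proof}
The solver is Lipschitz, so we may assume that $d_a=d_b=0$. Fix the incoming middle state. Since $r$ and $s$ are monotone along the wave curves of \eqref{ps}, the states remain in $\mathcal R_{2\eta_0}$ when $|\sigma_a|$, $|\sigma_b|$, and $\e$ are decreased. All the differences in question are $C^{2,1}$ functions of $(\sigma_a,\sigma_b,\e)$ which vanish when $\sigma_a\sigma_b=0$. Those in the displayed formula also vanish when $\e=0$. Integrating the mixed derivatives gives both estimates.
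\end{proof}

\section{Existence of Solutions with Large Data}

\subsection{Wave-front tracking scheme}
We treat both systems together. The case $\e=0$ means system \eqref{ps} under \eqref{Bak}, with admissible step functions as initial and boundary data and with any starting time. For $\e>0$, we start from the uniform flow and replace the wall by a polygon. Its slope $\tau b^\delta$ is obtained by sampling $b$, with $\|b^\delta-b\|_\infty\le\delta$. The boundary value of $v$ is then $\tau^{-1}\arctan(\tau b^\delta)$. In this section, $b$ denotes the boundary value in either case. It satisfies \eqref{adm}.

Fix a small $\delta>0$. A \emph{$\delta$-approximation} is a piecewise constant function obtained by solving the initial Riemann problems and then applying the following rules.
\begin{enumerate}
\item[(E1)] When two acoustic fronts meet, an acoustic front reaches the wall, or $b$ jumps, the Riemann problem is solved exactly.
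\item[(E2)] When an acoustic front meets a contact, they cross. The values of $(w,v)$ on both sides of the acoustic front, and both jumps of $S$, are unchanged.
\item[(E3)] At the times $t\in\delta\mathbb N$, each jump with nonzero defect is resolved exactly.
\end{enumerate}
Any outgoing rarefaction stronger than $\delta$ is split into fronts of strength at most $\delta/2$. By Lemma \ref{LE}, rule (E2) changes the defect by at most $C\e|\sigma\chi|$, and $|d|\le C\e|\sigma|$ always holds. For $\e=0$ only (E1) occurs. In that case Lemma \ref{Lint} shows that the continuation of an incoming front is never split.

Contacts follow the streamlines, so they meet neither each other nor the wall. A shock moves with the exact speed determined by the state ahead and the value of $w$ behind. A rarefaction front moves with the characteristic speed of the state ahead, \emph{increased in absolute value by $\sqrt\delta$}. This drift is needed in Lemma \ref{Lstr}. As usual, we slow acoustic fronts down slightly, by at most $\delta|\sigma|$, so that only two fronts, or one front and the wall, meet at a time, and never at a jump of $b$ or at a time in $\delta\mathbb N$. Rarefaction fronts of one family never meet.

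To count waves, we add the mirror image of each front in $y<0$, with the families $1$ and $2$ exchanged. A reflection at the wall then becomes the crossing of a front with its image. Mirror events are counted one after the other. The \emph{amount} $I_Z$ of an event $Z$ is the sum of those of the following terms that apply:
\begin{itemize}
\item the absolute value of the product of the two incoming strengths;
\item $\min\{|\sigma_a|,|\sigma_b|\}$, if a shock meets a rarefaction of its own family;
\item the absolute values of the defects removed, or of the jump of $b$.
\end{itemize}

\subsection{Uniform estimates}

\begin{proposition}\label{PBV}
For small $\e\ge0$ and $\delta>0$, the $\delta$-approximation exists for all time and has finitely many events in bounded time. Its states lie in a fixed compact set and in $\mathcal R_{C\e}$, and
\[
\sum|\sigma|\le C,\qquad \sum_ZI_Z\le C,\qquad \TV S\le C\e,\qquad \int\sum|d|\,dt\le C\delta.
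\]
The constants depend only on $p,U_\infty,M_0,r_*,s_*$, and on $\gamma$ when $\e>0$.
\end{proposition}

\begin{proof}
Assume that, up to some event, the total strength is at most $M_1$, $|S|\le1$, and the states lie in $\mathcal R_{\eta_0}$. The states then lie in a compact set. The constants $C$ below may depend on $M_1$, which is chosen in Step 2.

\smallskip
1. \emph{A strictly decreasing functional.} Let $V_s$ be the total shock strength. Let $Q_s=\sum|\sigma\sigma'|$, summed over the pairs of shocks of the same family. Let $Q_t$ be the same sum over the approaching pairs of different families, with the contacts as a middle family. For a large constant $A$, set
\[
G=A^2V_s+AQ_s+Q_t+A^3\Big(\sum|d|+\TV(b;(t,\infty))\Big).
\]
Consider an acoustic collision, and first use the outgoing strengths $\sigma_i^0$ and ignore the defects. Write $\Delta$ for the change at the event. Lemmas \ref{Lint} and \ref{Lcomp} give the following.
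\begin{itemize}
\item Crossing with a rarefaction: $\Delta V_s=\Delta Q_s=0$ and $\Delta Q_t\le-I_Z$.
\item Crossing of shocks: $\Delta V_s\le0$, $\Delta Q_s\le C|\Delta V_s|$, and $\Delta Q_t\le-I_Z+C|\Delta V_s|$.
\item Merging of shocks: $\Delta V_s=0$, $\Delta Q_s=-I_Z$, and $\Delta Q_t\le CI_Z$.
\item Cancellation: $\Delta V_s\le-I_Z/C$ and $\Delta Q_s,\Delta Q_t\le CI_Z$.
\end{itemize}
Thus $\Delta G\le-I_Z$ if $A$ is large. Passing to the true outgoing waves adds at most
\[
CA^2\big(\e|\sigma_a\sigma_b|+|d_a|+|d_b|\big)-A^3\big(|d_a|+|d_b|\big).
\]
At a jump of $b$ or under (E3), we have $\Delta G\le(CA^2-A^3)I_Z$. Under (E2), we have $\Delta G\le(CA^3\e-1)I_Z$. Fix $A$ large and then take $\e$ small. Then $\Delta G\le-I_Z/2$ at every event, so $\sum I_Z\le C$.

The defects created, and hence the contacts created, therefore have total size at most $C\e$. This gives $\TV S\le C\e$. No defect lives longer than $\delta$, which gives the last estimate of the proposition.

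\smallskip
2. \emph{Total strength.} Lemmas \ref{Lint} and \ref{Lcomp} and Step 1 show that $V_s$ exceeds its initial value by at most $6\TV b+C\e$. The jumps of $v$ add up to $2(v_\infty-b)$. Hence the total strength of the rarefactions is at most $2V_s+4|v_\infty-b|+C\e$. The total strength is thus at most $M_2+C\e$, where $M_2$ is independent of $M_1$. We take $M_1=M_2+1$.

\smallskip
3. \emph{Invariant region.} Let $\xi_1(y)$ be the total strength of the $1$-fronts to the right of $y$, and $\xi_2(y)$ that of the $2$-fronts to the left. By \eqref{jumps} and Lemma \ref{LE}, there is $C_1$ such that $[s+C_1\e\xi_1]\le0$ across exact $1$-waves and $[r-C_1\e\xi_2]\le0$ across exact $2$-waves. Also, $r$ increases across $1$-rarefactions and $s$ increases across $2$-rarefactions. Away from $Z$, an event changes $\xi_i$ by at most $CI_Z$.

Therefore $\min_{y>0}(r-C_1\e\xi_2)$ decreases by at most $C\e I_Z$ at each event, and $r\ge r_*-C\e$. Likewise, $\max_{y>0}(s+C_1\e\xi_1)$ increases by at most $C\e I_Z$, unless it is attained by a new wall state. Such a state has $s=2b-r\le s_*+C\e$. Thus all states lie in $\mathcal R_{C\e}$, and the induction closes for small $\e$.

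\smallskip
4. \emph{Number of events.} The sum $\sum(\sigma-\delta/2)_+$ increases by at most $CI_Z$ at an event and decreases by at least $\delta/2$ at each splitting. So there are finitely many splittings. Suppose that events first accumulate at a finite time $T$. Shortly before $T$, the number of acoustic fronts is nonincreasing, and hence eventually constant. Acoustic collisions must accumulate, since otherwise finitely many fronts would cross finitely many contacts.

We now argue as in \cite{AG}. Number the acoustic fronts by position, and take a maximal block in which each adjacent pair collides infinitely often. All its fronts tend to one point as $t\to T$. However, its leftmost front is eventually a $1$-front and its rightmost front is eventually a $2$-front. These move apart, which is a contradiction.
\end{proof}

For fixed $\e$, Helly's theorem gives a subsequence converging in $C([0,T];L^1_{\rm loc})$ for every $T$ as $\delta\to0$. Contacts and boundary conditions are exact. Each acoustic front satisfies the jump and entropy conditions up to $O(\sqrt\delta\,|\sigma|+|d|)$. By Proposition \ref{PBV}, these errors tend to zero after summation and integration in time. Every limit is therefore an entropy solution. For $\e>0$, it satisfies \eqref{bounds}, and it is supersonic because $\Ma^2-1=\e(u+O(\e))$. This proves the existence statement of Theorem \ref{T1}.

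\section{Proof of Theorem \ref{T3}}

In \S\S4.1--4.3, we take $\e=0$. We replace each approximation by its extension
\[
U(t,y)=\big(w(t,|y|),\ \sgn(y)\,(v(t,|y|)-b(t))\big)\qquad\text{for }y\in\R.
\]
Its fronts are those counted in \S3, and it has no jump at $y=0$. For the Cauchy problem, no reflection is needed here or in \S3. Let $U,\tilde U$ be two approximations with the same $b$ and with parameters at most $\delta$. The function $e(t)=\|U(t)-\tilde U(t)\|_{L^1(\R)}$ is uniformly Lipschitz. Our goal is the following estimate.

\begin{proposition}\label{Pstab}
If both approximations are defined at time $t'$, then $e(t)\le L\big(e(t')+\sqrt\delta\,(t-t')\big)$ for all $t\ge t'$.
\end{proposition}

Since $e$ is continuous, we may assume that no event occurs at the endpoints of the time intervals used below.

\subsection{Wave patterns with little interaction}

\begin{lemma}\label{Lstr}
Let $I$ be the total amount of the events of a $\delta$-approximation in $[t_1,t_2]$, and let $J$ be an interval. Suppose that $\omega=|J|/(t_2-t_1)+\sqrt I+\sqrt\delta$ is small.
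\begin{enumerate}
\item[(i)] At time $t_2$, the rarefaction fronts in $J$ have total strength at most $C\omega$. The sum of $|\sigma\sigma'|$ over the pairs in $J$ with a $1$-front to the left of a $2$-front is at most $C\omega^2$.
\item[(ii)] At time $t_1$, for each family, either its shocks in $J$ have total strength at most $C\omega$, or all its fronts in $J$ except one shock have total strength at most $C\omega$. The sum of $|\sigma\sigma'|$ over the pairs in $J$ with a $2$-front to the left of a $1$-front is at most $C\omega^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. \emph{Wave tracing.} Give each front at time $t_1$ a set of labels of measure $|\sigma|$. At a collision, pass the labels to the outgoing front of their family. Discard those whose type, shock or rarefaction, would change. Discard further labels if needed, so that their measure does not exceed the outgoing strength. By Lemmas \ref{Lint} and \ref{Lcomp}, at most $CI_Z$ is discarded at $Z$, and the total strength grows by at most $CI_Z$.

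Let $a_j$ be the measure of the labels of front $j$ that survive until $t_2$. If $a_j>0$, we call their path $y_j(t)$ a \emph{line} of weight $a_j$. A line keeps its family and type. Only shock lines can merge. At any time, the absolute strength of a front is the weight of its lines plus a nonnegative \emph{excess}, and the total excess is at most $CI$.

The sum of $a_ia_j$ over the pairs of lines that cross or merge is at most $I$. The pairs of lines in (i) and (ii) cross during $[t_1,t_2]$, since $\omega$ is small. This proves both estimates on pairs. For the remaining claims, by symmetry, we consider the second family.

\smallskip
2. \emph{Distance between two lines.} Since $c'<0$, there is $\nu>0$ such that a $2$-front with speed $\lambda$ and values $w^-,w^+$ on its left and right satisfies
\begin{equation}\label{speeds}
\begin{aligned}
&\lambda-c(w^-)\le-\nu|\sigma|,&&\nu|\sigma|\le\lambda-c(w^+)\le C|\sigma|&&\text{if }\sigma<0,\\
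&\nu\sigma+\sqrt\delta\le\lambda-c(w^-)\le C\sqrt\delta,&&0\le\lambda-c(w^+)\le\sqrt\delta&&\text{if }\sigma>0.
\end{aligned}
\end{equation}
Let $\zeta=y_j-y_i>0$ be the distance between two $2$-lines. Let $N_1,N_2$ be the total strengths of the $1$- and $2$-fronts strictly between them. Then
\begin{equation}\label{gap}
\dot\zeta=\big(\lambda_j-c(w_j^-)\big)-\big(\lambda_i-c(w_i^+)\big)+O(N_1+N_2).
\end{equation}
Sum $|\sigma|\min\{1,(y-y_i)_+/\zeta\}$ over all $1$-fronts, where $y$ is the position of the front. This sum is bounded, jumps upward by at most $CI_Z$, and otherwise decreases at a rate of at least $N_1/(C\zeta)$. Hence $\int N_1/\zeta\,dt\le C$. The term $O(N_1)$ in \eqref{gap} can thus be removed by an integrating factor which is bounded above and below.

\smallskip
3. \emph{Proof of {\rm(i)}.} Number the lines ending in $J$ from left to right. Let $j>1$ be a rarefaction line, and put $\zeta_j=y_j-y_{j-1}$. Let $\hat a_j$ be the weight of the lines that end on the same front as line $j-1$. Let $n_j(t)$ be the excess of the front at $y_{j-1}(t)$ plus the strength $N_2$ in the gap. Then $\sum\hat a_j\le C$ and $\sum n_j\le CI$.

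If $\hat a_j\le\sqrt\delta/C$, then \eqref{speeds} and \eqref{gap} give $\dot\zeta_j\ge\nu a_j-Cn_j-CN_1$, whatever the type of line $j-1$. Hence
\[
a_j(t_2-t_1)\le C\zeta_j(t_2)+C\int_{t_1}^{t_2}n_j\,dt.
\]
There are at most $C/\sqrt\delta$ other rarefaction lines, each of weight at most $\delta$. Summation proves (i).

\smallskip
4. \emph{Proof of {\rm(ii)}.} Now number the lines starting in $J$. Let $\mathcal C$ consist of line $1$ and the lines that have merged with it by time $t_2$. For a shock line $j>1$, as long as $\zeta_j>0$, we have $\dot\zeta_j\le-\nu|\sigma_j(t)|+C(N_1+N_2)$. Here $\sigma_j(t)$ is the strength of the front carrying the line. The terms $N_2$ add up to at most $CI$, so
\[
\sum_j\int_{\{\zeta_j>0\}}|\sigma_j(t)|\,dt\le C|J|+CI(t_2-t_1).
\]
At each time, every front carrying a shock line outside $\mathcal C$ is counted on the left through its lowest index. These lines therefore have total weight at most $C\omega$. If line $1$ is a rarefaction, we are done.

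Otherwise, let $a_*$ be the largest weight in $\mathcal C$ and $\bar a$ the total weight of $\mathcal C$. Step 1 gives $(\bar a-a_*)^2\le\sum_{\mathcal C}a_i(\bar a-a_i)\le2I$. If $\mathcal C$ contains every line, the second alternative holds. If not, let $\zeta$ be the distance from the line of weight $a_*$ to the first line outside $\mathcal C$. It stays positive and satisfies $\dot\zeta\le-\nu a_*+C\omega+CN_1$. Thus $a_*\le C\omega$, and the first alternative holds.
\end{proof}

From now on, we work on a time interval $[0,T]$ and let $I$ be the total amount of the events of both $U$ and $\tilde U$ in it.

\begin{lemma}\label{Lloc}
For every $\eta>0$, there is $\iota>0$ with the following property. If $I,\delta\le\iota$, $0<\varrho\le\iota T$, and $e(0)\le\iota\varrho$, then $\int_J|U-\tilde U|(t,y)\,dy\le\eta\varrho$ for all $t\in[0,\varrho]$ and all intervals $J$ of length $\varrho$.
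\end{lemma}

\begin{proof}
Otherwise, there are counterexamples $U_n,\tilde U_n$ with $\iota_n\to0$. After a translation and a dilation, $\varrho=1$, $J=[0,1]$, and $T_n\to\infty$. The jumps of $b$ have total size tending to zero. Hence subsequences converge in $L^1_{\rm loc}(\R)$, uniformly for $t\in[0,1]$, to weak solutions with the same initial value. It suffices to show that such a limit $\hat U$ is determined by its initial value.

Apply Lemma \ref{Lstr}(ii) at time $0$ on $[-\sqrt{T_n},\sqrt{T_n}]$. The estimate on pairs gives a point $y_n$ such that, within this interval, the $2$-fronts to its left and the $1$-fronts to its right have total strength $o(1)$. We may assume that $y_n\to y_*\in[-\infty,\infty]$. By wave tracing, the waves move away from $y_n$, up to a total strength $o(1)$. If $y_*$ is finite, then $\hat U$ equals a constant $U_m$ on $|y-y_*|<t/C$. Let $\hat U^1$ and $\hat U^2$ be the parts of $\hat U$ to the left and right of $y_*$, each extended by $U_m$. If $y_*$ is infinite, there is only one part.

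By Lemma \ref{Lstr}(ii) and wave tracing, there are two cases for $\hat U^2$. In the first, it is constant on each side of one curve, so it is a single straight admissible $2$-shock or a constant. In the second, the shocks disappear in the limit. Then $\hat U^2$ is locally Lipschitz for $t>0$ by Lemma \ref{Lstr}(i), $r$ is constant, and $w$ is nonincreasing in $y$. Thus $w$ is the unique entropy solution \cite{Kruzkov} of $\partial_tw+\partial_yz(w)=0$ with its initial value. In both cases, $\hat U^2$ is determined by $\hat U^2(0)$. The same holds for $\hat U^1$.

It remains to recover $\hat U^1(0)$ and $\hat U^2(0)$ from $\hat U(0)$. Their jumps are obtained by solving the Riemann problems at the jumps of $\hat U(0)$. Their continuous variations are given by those of $r$ and $s$, respectively. Their values at $-\infty$ and $+\infty$, respectively, are those of $\hat U(0)$. This determines them.
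\end{proof}

\subsection{A weighted $L^1$ functional}
Write $U=(w,v)$, $\tilde U=(\tilde w,\tilde v)$, and $\bar c=\bar c(w,\tilde w)$. Set
\[
q_1=v-\tilde v+\bar c\,(w-\tilde w),\qquad q_2=v-\tilde v-\bar c\,(w-\tilde w).
\]
One of $q_1,q_2$ vanishes when the two states are joined by a shock. We shall choose, in this order, a large constant $\Lambda$ and small constants $\kappa,\mu,\theta$. Let
\[
\varphi(\sigma)=\Lambda\min\{|\sigma|/\kappa,1\},\qquad h=\theta T.
\]
Let $X_1(y)$ be the sum of $\varphi(\sigma)$ over the $1$-fronts of $U$ to the right of $y$. Let $X_2(y)$ be the sum over its $2$-fronts to the left of $y$. Define $\tilde X_1,\tilde X_2$ in the same way for $\tilde U$, and put
\begin{gather*}
N=X_1+X_2+\tilde X_1+\tilde X_2,\qquad
Y_i=X_i-\tilde X_i-\frac1{2h}\int_{y-h}^{y+h}(X_i-\tilde X_i),\\
W_1=e^{N-2\sgn(q_1)Y_1},\qquad W_2=e^{N+2\sgn(q_2)Y_2},\qquad
\Phi=\int_\R\big(W_1|q_1|+W_2|q_2|\big)\,dy.
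\end{gather*}
By Proposition \ref{PBV}, $\Phi$ is comparable to $e$. If fronts of $U$ and $\tilde U$ coincide, we regard them as separated by an interval of length zero.

The next lemma is the matching property. Its hypothesis at time $t\in(0,T)$ is
\begin{equation}\label{H}
I,\delta\le\theta^2,\qquad \int_J|U-\tilde U|(t,y)\,dy\le\theta^3\min\{t,T-t\}\quad\text{whenever }|J|=4h.
\end{equation}

\begin{lemma}\label{Lmatch}
Given $\Lambda,\kappa,\mu$, the following holds if $\theta$ is small and \eqref{H} is satisfied.
\begin{enumerate}
\item[(a)] Everywhere, $|Y_1|+|Y_2|\le\Lambda+1$ and $\min\{|q_1|,|q_2|\}\le\mu$.
\item[(b)] On one side of each front with $|\sigma|>\kappa$, we have $|q_1|+|q_2|+|Y_1|+|Y_2|\le\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here the constants may depend on $\Lambda$ and $\kappa$. Fix $y_0$, and let $J=[y_0-2h,y_0+2h]$ and $\ell=\theta^2\min\{t,T-t\}\le\theta h$. By averaging over translations, we find a grid of mesh $\ell$, avoiding the fronts, such that the sum of $|U-\tilde U|$ over the grid points in $J$ is at most $2\theta$.

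Apply Lemma \ref{Lstr} to a cell of the grid, on both $[0,t]$ and $[t,T]$. For each solution, the rarefactions in the cell are $O(\theta)$. So are the shocks of each family, apart from the strongest one. The product of the two strongest shocks is $O(\theta^2)$. Hence \emph{all the fronts of each solution in a cell, except one, have total strength $O(\theta)$}.

Apply the same lemma to $J$, on the longer of the two time intervals. It shows that, \emph{for each solution and family, either the shocks or the rarefactions in $J$ have total strength $O(\theta)$}.

Call a cell in $J$ large if it contains a front of $U$ or $\tilde U$ with $|\sigma|>\sqrt\theta$, and small otherwise. There are $O(\theta^{-1/2})$ large cells. Since $U-\tilde U=O(\theta)$ at both ends, a large cell contains one shock of each solution, and their left and right states agree up to $O(\theta)$. The two shocks belong to the same family, and their strengths agree up to $O(\theta)$. Thus, over any set of large cells, the sums of $\varphi(\sigma)$ over family $i$ for $U$ and $\tilde U$ agree up to $O(\sqrt\theta)$.

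Now take any set of small cells. There $\varphi(\sigma)=\Lambda|\sigma|/\kappa$ and $\sum D=O(\theta)$. By \eqref{jumps}, the sum of $\sigma$ over the $1$-fronts equals the sum of the increments of $r$ over these cells, up to $O(\theta)$. It is therefore the same for $U$ and $\tilde U$ up to $O(\theta)$. The second italicized statement gives $\sum|\sigma|=|\sum\sigma|+O(\theta)$. So the sums of $\varphi(\sigma)$ also agree up to $O(\theta)$. The second family is treated with $s$.

Consequently, $X_i-\tilde X_i$ is constant up to $O(\sqrt\theta)$ on the grid points and the small cells. The large cells have total length $O(\sqrt\theta\,h)$, so its average over $[y_0-h,y_0+h]$ has the same value up to $O(\sqrt\theta)$. Hence $q_i$ and $Y_i$ are $O(\sqrt\theta)$ at $y_0$, unless $y_0$ lies between the two matched shocks of a large cell. In that case, $|Y_1|+|Y_2|\le\Lambda+O(\sqrt\theta)$. Moreover, $U$ and $\tilde U$ are within $O(\theta)$ of the two sides of a shock, so one of $q_1,q_2$ is $O(\theta)$. Both claims follow.
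\end{proof}

\begin{lemma}\label{Lw}
There are $\theta\in(0,\frac18)$ and $L_0\ge1$ such that, if \eqref{H} holds on $[t_1,t_2]\subset(0,T)$, then $e(t_2)\le L_0\big(e(t_1)+\sqrt\delta\,(t_2-t_1)\big)$.
\end{lemma}

\begin{proof}
1. \emph{Reduction to the fronts.} If $\sigma_a\sigma_b>0$, then $|\varphi(\sigma_a+\sigma_b)-\varphi(\sigma_a)-\varphi(\sigma_b)|\le2\Lambda\kappa^{-2}\sigma_a\sigma_b$. If $\sigma_a\sigma_b<0$, the same difference is at most $2\Lambda\kappa^{-1}\min\{|\sigma_a|,|\sigma_b|\}$. By Lemma \ref{Lcomp}, an event therefore multiplies $\Phi$ by at most $e^{CI_Z}$. Away from the fronts, the derivatives of $\ln W_i$ are $O(1/h)$. Between events, we thus have
\begin{equation}\label{dPhi}
\dot\Phi\le \frac Ch\Phi+C\sqrt\delta+\sum_{\rm fronts}(E_1+E_2),\qquad E_i=\big[W_i\sgn(q_i)f_i\big],
\end{equation}
where $f_1=(-\bar c-\lambda)q_1$ and $f_2=(\bar c-\lambda)q_2$. Here we have replaced the actual speed of each front by its chord speed $\lambda=\pm\bar c(w^-,w^+)$. This costs $O(\sqrt\delta\,|\sigma|)$, because $[W_i|q_i|]=O(|\sigma|)$.

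We claim that $E_1+E_2\le C\delta|\sigma|$ at each front. Since $T/h=1/\theta$, the lemma then follows from Gronwall's inequality.

The functional is invariant under the exchange of $U$ and $\tilde U$ and under $(y,v)\mapsto(-y,-v)$. So it suffices to consider a $2$-front of $U$. Superscripts $-$ and $+$ denote its left and right sides. Across it, $N$ and $Y_2$ increase by $\varphi=\varphi(\sigma)$, and $Y_1$ is continuous. We have
\[
f_1+f_2=2\big(p(w)-p(\tilde w)-\lambda(v-\tilde v)\big),\qquad
(f_1-f_2)/\bar c=-2\big(v-\tilde v+\lambda(w-\tilde w)\big).
\]
With $k=\bar c^{\,+}/\bar c^{\,-}=1+O(|\sigma|)$, the jump conditions give
\begin{equation}\label{RH}
f_1^++f_2^+=f_1^-+f_2^-,\qquad f_1^+-f_2^+=k(f_1^--f_2^-).
\end{equation}
These relations are exact for shocks and hold up to $O(\delta|\sigma|)$ for rarefactions. We omit terms of that size below. Putting $f=|f_1^-|+|f_2^-|$, we obtain
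\begin{equation}\label{df}
|f_i^+-f_i^-|\le C|\sigma|f,\qquad |q_1^\pm|\le Cf.
\end{equation}
Moreover, $\bar c^{\,\mp}-\lambda$ is a positive multiple of $w^\pm-\tilde w$. Hence
\begin{equation}\label{f2}
f_2^-=m^-(q_1^+-q_2^+)q_2^-,\qquad f_2^+=m^+(q_1^--q_2^-)q_2^+,\qquad C^{-1}\le m^\pm\le C.
\end{equation}
The constants in \eqref{df} and \eqref{f2}, and those denoted by $C$ in Steps 2 and 3, are independent of $\Lambda,\kappa,\mu$. Note also that $E_1=W_1^-|f_1^-|-W_1^+|f_1^+|$.

\smallskip
2. \emph{Fronts with $|\sigma|>\kappa$.} These are shocks, with $\varphi=\Lambda$, $w^-<w^+$, and $v^->v^+$. We use Lemma \ref{Lmatch}(b) with $\mu\ll\kappa$.

Suppose that the good side is the right one. Then $\bar c^{\,+}<\lambda$, $q_2^->0$, and $Y_2^-\le\mu-\Lambda$. Therefore
\[
e^{-N^+}(E_1+E_2)\le e^{2\mu-\Lambda}\big(|f_1^-|+|f_2^-|\big)-e^{-2\mu}\big(|f_1^+|+|f_2^+|\big).
\]
By \eqref{RH}, this is nonpositive for large $\Lambda$.

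Suppose that the good side is the left one. Then $\bar c^{\,-}>\lambda$, $q_2^+<0$, and $Y_2^+\ge\Lambda-\mu$. Therefore
\[
e^{-N^-}(E_1+E_2)\le e^{2\mu}|f_1^-|+e^{2\mu-\Lambda}|f_2^+|-e^{\Lambda-2\mu}|f_1^+|-e^{-2\mu}|f_2^-|.
\]
By \eqref{RH},
\[
f_1^-=\frac{2f_1^++(k-1)f_2^-}{k+1},\qquad |f_2^+|\le C\big(|f_1^+|+|f_2^-|\big).
\]
The reflection coefficient $|k-1|/(k+1)$ is bounded by a constant less than one. Thus $E_1+E_2\le0$ for large $\Lambda$ and small $\mu$. This fixes $\Lambda$, independently of $\kappa$.

\smallskip
3. \emph{Fronts with $|\sigma|\le\kappa$.} Divide all weights by $e^{N^-}$. By Lemma \ref{Lmatch}(a), they then lie between two positive constants depending only on $\Lambda$. Below, $\nu_\Lambda$ and $C_\Lambda$ are positive constants independent of $\kappa$ and $\mu$. We show that
\begin{equation}\label{Ei}
E_i\le-\nu_\Lambda\varphi|f_i^-|+C_\Lambda(\kappa+\mu)\varphi f\qquad\text{for }i=1,2.
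\end{equation}
Since $|\sigma|=\kappa\varphi/\Lambda$, the last term absorbs any error $C_\Lambda|\sigma|f$.

If $q_1^+q_1^->0$, then $W_1^+=e^\varphi W_1^-$, and \eqref{df} gives \eqref{Ei} for $i=1$. Otherwise, $f_1^+f_1^-\le0$ and $|f_1^\pm|\le C|\sigma|f$. Since $\varphi\le\Lambda$, the estimate holds again.

Suppose that $q_2^+q_2^->0$. Then $W_2^+=e^{3\varphi}W_2^-$ if $q_2>0$, and $W_2^+=e^{-\varphi}W_2^-$ if $q_2<0$. In both cases, $\nu_\Lambda\varphi\le[W_2\sgn q_2]\le C_\Lambda\varphi$ and
\[
E_2\le[W_2\sgn q_2]f_2^-+C_\Lambda|\sigma|f.
\]
This gives \eqref{Ei} if $f_2^-\le0$. If $f_2^->0$, then \eqref{f2} implies $|q_2^+|<|q_1^+|$. Lemma \ref{Lmatch}(a) gives $|q_2^+|\le\mu$, so $f_2^-\le C|q_1^+q_2^-|\le C(\mu+\kappa)f$. Thus \eqref{Ei} holds in this case too.

Suppose finally that $q_2^+q_2^-\le0$. Then $|q_2^\pm|\le C|\sigma|$, and \eqref{f2} gives
\[
f_2^\pm=m^\pm|q_2^+q_2^-|+O(|\sigma|f).
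\]
For a rarefaction, the first term is $O(\delta|\sigma|)$, and \eqref{Ei} follows. For a shock, we have $q_2^+<q_2^-$, because $\bar c(w,\tilde w)(w-\tilde w)$ increases with $w$. Hence $E_2\le-\nu_\Lambda|q_2^+q_2^-|+C_\Lambda|\sigma|f$, which implies \eqref{Ei}.

Adding the two estimates in \eqref{Ei} and taking $\kappa$ and then $\mu$ small, we prove the claim. Lemma \ref{Lmatch} then determines $\theta$.
\end{proof}

\subsection{Proof of Proposition \ref{Pstab}}
Let $C_1\ge1$ be a Lipschitz constant of $e$, and set $\eta_1=\theta^3/(4L_0^2C_1)$. Take $\iota$ from Lemma \ref{Lloc} with $\eta=\theta^3\eta_1$, and decrease it so that $8L_0^2\iota\le\theta^3$. If $\delta>\iota$, the proposition follows from the Lipschitz bound. So assume that $\delta\le\iota$.

By Proposition \ref{PBV}, at most $C/\iota$ points divide the time axis into open intervals on each of which $I\le\iota$. It suffices to prove the estimate on one such interval, which we take to be $[0,T]$. Put
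\[
\varrho=\big(e(0)+\sqrt\delta\,T\big)/\iota.
\]
If $\varrho>\iota T$, then $e(T)\le e(0)+C_1\varrho/\iota$, and we are done.

Otherwise, Lemma \ref{Lloc} shows that \eqref{H}, with $T$ replaced by $2\varrho$, holds on $[\eta_1\varrho,\varrho]$. Lemma \ref{Lw} gives
\[
e(\varrho)\le L_0\big(e(0)+C_1\eta_1\varrho+\sqrt\delta\,\varrho\big)\le L_0(\iota+C_1\eta_1)\varrho.
\]
For $t\in[\varrho,T-\varrho]$, hypothesis \eqref{H} holds with the original $T$ as long as $e\le\theta^3\varrho$. During that time, Lemma \ref{Lw} gives
\[
e(t)\le L_0\big(e(\varrho)+\iota\varrho\big)\le L_0^2(2\iota+C_1\eta_1)\varrho\le\tfrac12\theta^3\varrho.
\]
By continuity, this holds up to $T-\varrho$. Hence $e(T)\le(\theta^3+C_1)\varrho$, as required. \qed

\subsection{The error estimate and the end of the proof}
We return to $y>0$. For step data, Proposition \ref{Pstab} shows that the $\delta$-approximations starting from $U_0$ at time $t'$ form a Cauchy family as $\delta\to0$. Denote the limit at time $t$ by $\mathcal P^b_{t,t'}U_0$. It is $L$-Lipschitz in $U_0$. For $t$ close to $t'$, it consists of the exact Riemann solutions at the jumps of $U_0$ and at the wall.

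\begin{lemma}\label{Lerr}
Let $V=(w,v)$ be given by a $\delta$-approximation with small $\e\ge0$ and boundary value $\tilde b$. Then, for every step function $b$ as in \eqref{adm},
\[
\|V(t)-\mathcal P^b_{t,0}V(0)\|_{L^1}\le C\int_0^t\big(\e+\sqrt\delta+|b-\tilde b|\big)\,dt'.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{PBV}, all pairs $(V(t'),b)$ are admissible with $r_*-\eta_0$, $s_*+\eta_0$, and a larger $M_0$. Put $\Psi(t')=\mathcal P^b_{t,t'}V(t')$. Apply Proposition \ref{Pstab} to the approximations of \eqref{ps} started from $V$ at the times $t'$ and $t'+h$, and pass to the limit. This gives
\begin{equation}\label{err}
\|\Psi(t'+h)-\Psi(t')\|_{L^1}\le L\|V(t'+h)-\mathcal P^b_{t'+h,t'}V(t')\|_{L^1}.
\end{equation}
In particular, $\Psi$ is Lipschitz.

Let $t'$ be neither an event time of $V$ nor a jump of $b$, and let $h$ be small. The contacts do not affect $V$. By Lemma \ref{LE} and the bound $|d|\le C\e|\sigma|$, an acoustic jump of $V$ is within $C\e|\sigma|$ of a single wave of \eqref{ps}. Its Riemann solution for \eqref{ps} thus consists of a wave of the same family and type, of strength $\sigma(1+O(\e))$, and a second wave of strength $O(\e|\sigma|)$. The speeds in the first wave differ from that of the front by $O(\e+\sqrt\delta)$. The front therefore contributes at most $C(\e+\sqrt\delta)|\sigma|h$ to \eqref{err}. The wall contributes at most $C|b-\tilde b|(t')\,h$. Summing, dividing by $h$, and integrating in $t'$, we obtain the result.
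\end{proof}

Taking $\e=0$ and $\delta\to0$ proves \eqref{Lip} for step data. By sampling, any admissible pair is a limit of admissible step data, in $L^1$ for $U_0$ and uniformly for $b$. Estimate \eqref{Lip} extends the solution map to these limits. By Lemma \ref{Lerr}, the approximations converge to this extension whenever $\delta\to0$ and their data converge. By \S3, the limit is an entropy solution with uniformly bounded variation. This proves Theorem \ref{T3}. \qed

\section{Proof of Theorem \ref{T1}}

\subsection{The convergence rate}
Existence and \eqref{bounds} were proved in \S3. Let $V^\delta$ be the components $(w,v)$ of the Euler approximations. Their boundary value is $\tau^{-1}\arctan(\tau b^\delta)=b^\delta+O(\tau^2)$. Let $U=(u^2/2,v)$ solve \eqref{TSD}. Lemma \ref{Lerr} and \eqref{Lip} give
\[
\|V^\delta(x)-U(x)\|_{L^1}\le\|V^\delta(x)-\mathcal P^{b^\delta}_{x,0}U_\infty\|_{L^1}+Lx\delta\le Cx(\e+\sqrt\delta).
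\]
Let $\delta\to0$. Since $w\mapsto\sqrt{2w}$ is Lipschitz on the range of the solutions, we obtain \eqref{rate}.

\subsection{Optimality of the rate}
Let $b\in(0,\frac23K^{3/2})$ be constant. Each of the two solutions is a single straight shock. Write $\cot^2\beta=\e m_\e$ for the angle of the Euler shock. The oblique shock relation \cite{LR},
\[
\tau b=\frac{2\cot\beta\,(\Ma_\infty^2\sin^2\beta-1)}{\Ma_\infty^2(\gamma+\cos2\beta)+2},
\]
becomes
\[
2\sqrt{m_\e}\,(K-m_\e)=b\Big(1+\e\,\frac{(\gamma-1)K+(\gamma+3)m_\e}{\gamma+1}+\e^2Km_\e\Big).
\]
The limit $m_0=(K+u)/2$, with $u>0$ the value behind the shock of \eqref{TSD}, exceeds $K/2$. The derivative of the left-hand side at $m_0$ is $(K-3m_0)/\sqrt{m_0}<0$. Hence $dm_\e/d\e<0$ at $\e=0$.

In the variables $(x,y)$, the two shocks have slopes $m_\e^{-1/2}+O(\e^2)$ and $m_0^{-1/2}$. Their distance at $x$ is therefore at least $\e x/C$. Between them, $|v^\tau-v|\ge b/2$. This proves the lower bound. \qed

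\section{Proof of Theorem \ref{T2}}

Both solutions equal the incoming flow for $y>Cx$. Integrate the third equation of \eqref{Euler} over the fluid region with $0<x<X$, and use \eqref{EBC}. This gives
\[
\int_0^X(P-P_\infty)(x,\tau g(x)+)\,dx=\int_{\tau g(X)}^\infty(\rho\bar u\bar v)(X,\bar y)\,d\bar y.
\]
Here $\rho\bar u\bar v=\gamma P\Ma^2\sin(\tau v^\tau)\cos(\tau v^\tau)=\gamma P_\infty\tau v^\tau(1+O(\e))$. Since $d\bar y=dy/\sqrt\e$ and $\tau/\sqrt\e=\e/(\gamma+1)$, we obtain from \eqref{scale} that
\[
\int_0^X\big(K-u^\tau(x,0+)\big)\,dx=\int_0^\infty v^\tau(X,y)\,dy+O(\e X).
\]
The equation $\partial_xv=\partial_yu$ gives the same identity for $(u,v)$ without the error term. Thus \eqref{lift} follows from \eqref{rate}.

Since $b\in BV$, integration by parts and \eqref{lift} give $\int_0^1(u^\tau-u)(x,0+)\,b\,dx=O(\e)$. Finally, $\rho_\infty\bar u_\infty^2=\gamma P_\infty(1+K\e)$, so that
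\[
C_D=\frac{4\tau\e}{(\gamma+1)(1+K\e)}\int_0^1\big(K-u^\tau(x,0+)\big)b\,dx.
\]
This yields \eqref{drag}. \qed

\end{document}
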